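\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Variational quantum optimization with guaranteed feasibility by balanced crossover: an application to Cash Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hard constraints are a major obstacle to the use of variational quantum algorithms on industrial problems. The Multi-Objective Variational Constrained Optimizer (MOVCO) handles them better than penalty terms in simulations of the Cash Management problem, but it carries no guarantee. In this paper, we introduce a method with proven feasibility, cost and running time. It applies to problems made of $C$ chains that share one constraint in each of $D$ periods. We show that any population of measured bit strings, even one without a feasible member, can be merged into a single string that reproduces the mean value of every constraint to within the contribution of two chains. In polynomial time we achieve an error $O(\log\min\{C,D\})$, whereas rounding that selects whole chains has a worst-case error of at least order $\sqrt D$. Together with an ansatz whose training is convex, this solves every instance with logarithmic slack feasibly and with a bounded loss in cost. Without slack the problem is NP-hard. On the random instances used to test MOVCO, our method reaches an approximation ratio $1-O(\log\min\{C,D\}/C)$ with polynomially many shots, while MOVCO needs exponentially many in $C$ to satisfy even one daily constraint. Our circuits can be simulated classically, and we claim no quantum speedup.
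\end{abstract}

\section{Introduction}

Combinatorial optimization is among the most studied uses of near-term quantum processors, and variational quantum algorithms (VQAs) are a common way to approach it~\cite{Cerezo}. In applications, a solution is useful only if it meets every operational constraint. Penalty terms~\cite{Lucas} do not ensure this, and constraint-preserving circuits~\cite{Hadfield} are available only for constraints with a suitable structure.

D\'iez-Valle et al.~\cite{MOVCO} proposed MOVCO, in which a genetic algorithm optimizes both the fraction of satisfied constraints and the energy of the feasible samples. They formulated the Cash Management problem (CMP), which schedules transactions for $C$ cash points over $D$ days, and found numerically that MOVCO outperforms penalties for up to $22$ cash points. Related proposals use in-constraint or feasibility-guided cost functions~\cite{Hao,Li}, or Lagrange multipliers~\cite{Karimi,Gabbassov,VQEC}. The primal-dual eigensolver of Ref.~\cite{VQEC} treats general constraints, but it imposes them on expectation values and its convergence is not established. Classical repair of individual samples has been analyzed for permutation constraints, with success bounds that depend on the weight the circuit gives to good strings~\cite{OnahA,OnahB}. To our knowledge, none of these methods is proved to solve the CMP in polynomial time.

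The strongest applicable guarantees that we know of are classical. One solves the problem on average, with constraints tightened by some margin, and then rounds. Methods based on the Shapley--Folkman lemma need a margin proportional to the number of shared constraints, here $D+1$~\cite{Vujanic,Falsone}, and recent work on related problems has the same linear dependence~\cite{Maggiar}. Discrepancy methods lower such errors to order $\sqrt D$~\cite{Spencer,BansalNagarajan}. These roundings choose a complete trajectory for each cash point from those in the averaged solution, and we show that this cannot beat $\sqrt D$. A logarithmic additive bound is known for windows scheduling~\cite{BarNoy}, a replenishment problem with time-independent deadlines and no costs.

In this work, we propose the \emph{balanced-crossover variational optimizer} (BCVO). It cuts the measured trajectories and joins their pieces, with the cuts placed so that all constraints stay balanced and few cuts fall on any one day. This reduces the margin to $O(\log\min\{C,D\})$ in polynomial time, and to $2$ if only existence is required. The construction draws on the Hobby--Rice theorem~\cite{HobbyRice}, on the repeated halving of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, and on the necklace algorithm of Alon and Graur~\cite{AlonGraur}. These splitting results bound the total number of cuts. A daily limit requires a bound on the cuts of each separate day, which is the main technical step here.

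We first fix notation in section~\ref{sec_back}. Section~\ref{sec_method} presents BCVO and its guarantee, and section~\ref{sec_cmp} applies it to the CMP. In section~\ref{sec_results} we compare it with MOVCO and establish its limits. We close with some open questions. All results are analytical, and the longer proofs are in the appendices.

\section{Background}
\label{sec_back}

\subsection{Chain-structured constrained problems}

A \emph{schedule} $M$ assigns a level $M_{ct}\in\{0,\dots,h-1\}$, with $h\ge2$, to each of $C$ chains $c$ on each day $t=0,\dots,D-1$. The levels of one chain form its \emph{trajectory}. We add fixed boundary values $M_{c,-1}=M_{cD}=0$ and write $T=D+1$. A \emph{chain problem} asks to minimize
\begin{equation}
F(M)=\sum_{c}\sum_{t=0}^{D}\psi_{ct}(M_{c,t-1},M_{ct})
\end{equation}
subject to the $T$ constraints
\begin{equation}
g_t(M)=\sum_c\phi_{ct}(M_{c,t-1},M_{ct})-b_t\le0,\qquad t=0,\dots,D .
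\end{equation}
Here $\phi_{ct}$ and $\psi_{ct}$ are arbitrary tables of rational numbers with $0\le\phi_{ct}\le1$ and $0\le\psi_{ct}\le\kappa_t$, and $0\le b_t\le C$. Constraints are thus measured in units of the largest contribution of one chain. We assume $\kappa=\sum_t\kappa_t>0$, which bounds the cost of one trajectory.

Let $F_{\min}$ be the cost of the best feasible schedule, and let $F_{\max}=\sum_{c,t}\max\psi_{ct}\le C\kappa$. When $F_{\max}>F_{\min}$, we use the approximation ratio of Ref.~\cite{MOVCO},
\begin{equation}
\epsilon(M)=\frac{F_{\max}-F(M)}{F_{\max}-F_{\min}} .
\end{equation}

\subsection{Constrained variational optimization}

A VQA encodes $M$ in $CD\lceil\log_2h\rceil$ qubits, and each measurement, or \emph{shot}, returns a schedule. MOVCO scores a state by two averages over its shots. The first, $P$, is the mean fraction of constraints satisfied. The second, the restricted energy $E$, receives contributions only from feasible shots.

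We work instead with the expectation values of all $T+1$ functions. For $m\ge0$ define
\begin{equation}
F^*(m)=\min\big\{\langle F\rangle:\ \langle g_t\rangle\le-m\ \text{ for all } t\big\}.
\end{equation}
The minimum runs over all quantum states or, equivalently, all distributions on schedules. An instance \emph{has margin} $m$ if such a state exists, which forces $m\le C$. Every feasible instance has margin $0$, with $F^*(0)\le F_{\min}$. A state that satisfies the constraints on average may nevertheless have no overlap with the feasible subspace.

\subsection{Fair splitting}

The Hobby--Rice theorem~\cite{HobbyRice} states that for any integrable real functions $f_0,\dots,f_{T-1}$ on an interval, there is a function $\sigma$ with values $\pm1$ and at most $T$ sign changes such that $\int\sigma f_t=0$ for every $t$. Its proof is topological and gives no efficient algorithm. Alon and Graur~\cite{AlonGraur} obtained an efficient discrete version with a logarithmic factor more cuts, by alternating linear algebra with the subdivision of undecided intervals.

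\section{Variational optimization with balanced crossover}
\label{sec_method}

BCVO has two stages. A training loop produces a population of shots that is good on average, and a sequence of crossovers merges this population into one schedule. We begin with the second stage, which works for any ansatz. Throughout,
\begin{equation}
L=\lceil\log_2\min\{C,D+1\}\rceil,\qquad r=6L+9 .
\end{equation}

\subsection{Balanced crossover}

Let $d$ be a real matrix with $n$ rows and columns $t=0,\dots,T-1$. A \emph{$q$-splitting} of $d$ is a matrix $x\in[-1,1]^{n\times T}$, together with a set of marked cells, such that:
\begin{itemize}
\item[(S1)] $\sum_i d_{it}x_{it}=0$ for every column $t$;
\item[(S2)] $x_{it}=\pm1$ on unmarked cells, and $x_{i,t-1}=x_{it}$ whenever both cells are unmarked;
\item[(S3)] every column contains at most $q$ marked cells.
\end{itemize}

\begin{lemma}\label{lem_split}
(a) Every matrix has a $1$-splitting. (b) For a rational matrix, a $q$-splitting with $q=3\lceil\log_2\min\{n,T\}\rceil+1$ can be computed in deterministic polynomial time.
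\end{lemma}

The proof is in Appendix~\ref{app_split}. A splitting specifies from which parent each part of a trajectory is inherited. Bars denote means over a population.

\begin{lemma}\label{lem_cross}
A population of $2K'$ schedules determines a matrix $d$ with $CK'$ rows such that any $q$-splitting of $d$ yields, in polynomial time, a population of $K'$ schedules with
\[
|\bar g_t^{\,\mathrm{new}}-\bar g_t|\le q/K'\quad\text{for all }t,\qquad \bar F^{\,\mathrm{new}}\le\bar F+q\kappa/K' .
\]
\end{lemma}

\begin{proof}
Group the schedules into $K'$ pairs. Each pair and each chain $c$ give a row $i$ with two parent trajectories, labelled $+$ and $-$. Let $a^\pm_{it}$ be the values of $\phi_{ct}$ on these parents, and set $d_{it}=a^+_{it}-a^-_{it}$.

Define signs $s_{it}=x_{it}$ on unmarked cells. On marked cells, going from right to left, set $s_{it}=s_{i,t+1}$, with the convention $s_{iT}=+1$. By (S2), $s_{i,t-1}=s_{it}$ whenever $(i,t)$ is unmarked and $t\ge1$. The child of row $i$ takes its level on day $t$ from parent $s_{it}$. The $C$ children of each pair form a schedule, so we obtain $K'$ schedules. The signs $-s_{it}$ give a second, complementary population.

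At an unmarked cell, both arguments of $\phi_{ct}$ and $\psi_{ct}$ come from the same parent. The child's value of $\phi_{ct}$ is therefore
\[
u_{it}=\tfrac12(a^+_{it}+a^-_{it})+\tfrac12x_{it}d_{it}.
\]
At a marked cell, $u_{it}$ and the child's value both lie in $[0,1]$. By (S1), $\sum_iu_{it}$ is half of the parents' total. By (S3), the children's total differs from this by at most $q$. Dividing by $K'$ gives the first bound. The same argument with $-x$ applies to the complementary population.

At an unmarked cell the two complementary children together pay what the two parents pay. At a marked cell they pay at most $2\kappa_t$. The two new populations thus cost at most $2q\kappa$ more in total than the old one, and we keep the cheaper of them.
\end{proof}

The number of cuts per day is shared by the whole population, so the early crossovers hardly move the means.

\begin{theorem}\label{thm_merge}
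For any population of $K=2^k$ schedules there is a schedule $M$ with
\begin{equation}
|g_t(M)-\bar g_t|<u\quad\text{for all }t,\qquad F(M)<\bar F+u\kappa ,
\end{equation}
where $u=2$. For $u=6L+8$, such a schedule can be computed deterministically in time polynomial in $K$ and the size of the instance.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem_cross} $k$ times. If the step that leaves $2^j$ schedules uses a $q_j$-splitting, the errors add up to at most $\sum_{j=0}^{k-1}2^{-j}q_j$ in each constraint, and $\kappa$ times this in the cost. Lemma~\ref{lem_split}(a) gives $q_j=1$, and the sum is less than $2$. In Lemma~\ref{lem_split}(b) we have $n=2^jC$, so $q_j\le3(L+j)+1$. The sum is then less than $2(3L+1)+6$.
\end{proof}

\begin{corollary}\label{cor_any}
Consider any state, pure or mixed, and let $K\ge\frac12C^2\ln\frac{D+2}{\delta}$ be a power of two. From $K$ shots one computes in polynomial time a schedule that, with probability at least $1-\delta$, satisfies $g_t(M)<\langle g_t\rangle+r$ for all $t$ and $F(M)<\langle F\rangle+r\kappa$.
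\end{corollary}

\begin{proof}
Each of the $D+2$ functions $g_t$ and $F/\kappa$ takes values in an interval of length $C$. By Hoeffding's inequality~\cite{Hoeffding}, its sample mean exceeds its expectation by more than $1$ with probability at most $e^{-2K/C^2}$. A union bound and Theorem~\ref{thm_merge} finish the proof.
\end{proof}

Hence any VQA, even a noisy one, that reaches $\langle g_t\rangle\le-r$ provides a feasible schedule. None of its shots has to be feasible.

\subsection{Ansatz and training}

We use an ansatz with one parameter $\lambda_t\ge0$ per constraint,
\begin{equation}\label{eq_ansatz}
\ket{\Psi(\lambda)}=\frac1{\sqrt{Z(\lambda)}}\sum_M e^{-\frac\beta2\left[F(M)+\lambda\cdot g(M)\right]}\ket M ,
\end{equation}
where $Z(\lambda)$ normalizes the state. It is prepared exactly with $O(CDh^2)$ gates in depth $O(Dh^2)$ (Appendix~\ref{app_train}). The function $\beta^{-1}\ln Z(\lambda)$ is convex with gradient $-\langle g\rangle$, so a single shot gives an unbiased gradient estimate. Training multipliers through Gibbs states is a known idea~\cite{Ohzeki,Liu}, and our analysis of this stage is the standard one for projected gradient steps~\cite{Zinkevich}.

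Given a target margin $m$ and a failure probability $\delta$, let $K$ be the least power of two with $K\ge16TC^2(C+1)^2$, and put
\begin{equation}\label{eq_param}
\Lambda=(C+1)\kappa,\qquad \eta=\frac{\Lambda}{2C\sqrt{TK}},\qquad \beta=\frac2\kappa\ln\frac{h^{CD}K}{\delta}.
\end{equation}
BCVO performs the following steps:
\begin{enumerate}
\item \emph{Initialization}: set $\lambda^1=0$.
\item \emph{Training}: for $j=1,\dots,K$, measure $\ket{\Psi(\lambda^j)}$ once and store the outcome $M^j$. Set $\lambda_t^{j+1}=\lambda_t^j+\eta\,[g_t(M^j)+m]$, clipped to $[0,\Lambda]$.
\item \emph{Crossover}: merge $M^1,\dots,M^K$ by the algorithm of Theorem~\ref{thm_merge}.
\end{enumerate}

\begin{lemma}\label{lem_train}
If the instance has margin $m$, then with probability at least $1-\delta$ the stored population satisfies $\bar g_t\le1-m$ for all $t$ and $\bar F\le F^*(m)+\kappa$.
\end{lemma}

The proof is in Appendix~\ref{app_train}. As in Ref.~\cite{MOVCO}, we take the circuits to be noise-free.

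\subsection{Performance guarantee}

\begin{theorem}\label{thm_main}
On any chain problem with margin $m$, BCVO uses $O(C^4D)$ shots and polynomial classical time. With probability at least $1-\delta$ its output satisfies
\begin{equation}
g_t(M)<r-m\quad\text{for all }t,\qquad F(M)<F^*(m)+r\kappa .
\end{equation}
In particular, with this probability:
\begin{itemize}
\item[(i)] On every feasible instance, the choice $m=0$ gives violations below $r$ and a cost below $F_{\min}+r\kappa$.
\item[(ii)] On every instance with margin $s\ge r$, the choice $m=r$ gives a feasible schedule with
\begin{equation}\label{eq_ratio}
\epsilon(M)\ge1-\frac rs-\frac{r\kappa}{F_{\max}-F_{\min}} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem_train} with Theorem~\ref{thm_merge}, using $r=(6L+8)+1$. Part (i) follows from $F^*(0)\le F_{\min}$. In part (ii) the output is feasible, so an optimal schedule exists. Mix this schedule, with weight $1-r/s$, with a distribution of margin $s$. The mixture has margin $r$, so $F^*(r)\le F_{\min}+(r/s)(F_{\max}-F_{\min})$. This gives~\eqref{eq_ratio}.
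\end{proof}

\section{Application to Cash Management}
\label{sec_cmp}

\subsection{Mathematical formulation}

In the CMP of Ref.~\cite{MOVCO}, $M_{ct}$ is the discretized cash at point $c$ on day $t$, and $p_{ct}\in\mathbb Z$ is the forecast in the absence of transactions. A transaction occurs when the \emph{offset} $o_{ct}=p_{ct}-M_{ct}$ changes:
\begin{equation}
y_{ct}=\mathbf 1[\,o_{ct}\ne o_{c,t-1}\,],\qquad o_{c,-1}=0 .
\end{equation}
Its price $k_{ct}$ is $k_c^0$ on the first day and $k_c$ afterwards. One minimizes $\sum_{c,t}k_{ct}y_{ct}$ subject to the daily limits $N_t=\sum_cy_{ct}\le l$ and the final-cash limit $\sum_cM_{c,D-1}\le v_f$. We may assume $l\le C$ and $v_f\le(h-1)C$.

This is a chain problem. For $t<D$ take $\phi_{ct}=y_{ct}$, $\psi_{ct}=k_{ct}y_{ct}$, $\kappa_t=\max_ck_{ct}$ and $b_t=l$. For $t=D$ take $\phi_{cD}=M_{c,D-1}/(h-1)$, $\psi_{cD}=\kappa_D=0$ and $b_D=v_f/(h-1)$.

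Since $N_t$ is an integer, Theorem~\ref{thm_merge} takes a simple form. If a population of $2^k$ schedules meets all constraints on average, then some schedule uses \emph{at most one extra transaction per day}, whatever the size of the network and the horizon. Its final cash is below $v_f+2(h-1)$ and its cost is below $\bar F+2\kappa$.

\subsection{Single instance example}
\label{sec_example}

The following construction shows that the extra transaction can be necessary. Take subsets $U_1,\dots,U_J$ of $\{1,\dots,n\}$ of even size. Let $D=2J+1$ and assign days $2j-1$ and $2j$ to $U_j$. For a \emph{main} cash point $c\in\{1,\dots,n\}$, the forecast starts at $p_{c0}=0$. It rises by $h-1$ on both days of each set containing $c$ and is otherwise constant.

Two trajectories start at level $0$ and make one transaction per such set. The \emph{early} one resets the level to $0$ on the first day of the pair, and the \emph{late} one does so on the second day.

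Set $l=n$ and add $n$ auxiliary cash points whose forecasts start at $0$. On each day of $U_j$, the forecasts of exactly $n-|U_j|/2$ of them rise by $h$, which forces a transaction, and the others stay constant. Keeping these cash points at level $0$ uses only the forced transactions. The main cash points are left with capacity $|U_j|/2$ on each of the two days. Finally, take $v_f=(h-1)C$, so that the last constraint always holds.

The all-early and all-late schedules then satisfy every constraint on average, with $\bar N_t=l$ for $t\ge1$.

\begin{lemma}\label{lem_gadget}
If $U_1=U_J=\{1,\dots,n\}$, this instance is feasible if and only if some two-colouring of $\{1,\dots,n\}$ splits every $U_j$ into equal halves.
\end{lemma}

The proof is in Appendix~\ref{app_hard}. For example, take the sets $\{1,2,3,4\}$, $\{1,2\}$, $\{2,3\}$, $\{1,3\}$, $\{1,2,3,4\}$. No colouring halves all three pairs, so this instance with $8$ cash points and $11$ days is infeasible. Making $1,4$ early and $2,3$ late exceeds the limit by one, on a single day.

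\section{Analytical results}
\label{sec_results}

We now consider the random instances of Ref.~\cite[Appendix B]{MOVCO} with $C\ge3$. There $h=4$, the forecasts $p_{ct}$ are independent and uniform on $\{-2,\dots,5\}$, the prices are $k_c\in\{1,\dots,4\}$ and $k_c^0=2k_c$, and $v_f=C$. The limit $l$ is the integer nearest to $3C/4$.

\subsection{Performance of the balanced-crossover approach}

\begin{theorem}\label{thm_bench}
Let $C\ge16r+8$. With probability at least $1-\delta-(D+1)e^{-C/128}$ over the instance and the shots, BCVO with $m=r$ returns a feasible schedule with
\begin{equation}
\epsilon\ge1-\frac{48\,r}{C-8}.
\end{equation}
\end{theorem}

\begin{proof}
We first exhibit a schedule with a large margin. On each day $t<D-1$, keep the current offset $o$ if $p_{ct}-o\in\{0,1,2,3\}$. Otherwise change it to $\min\{p_{ct},2\}$, which gives an allowed level. The offset stays in $[-2,2]$, so the window $[o,o+3]$ contains exactly four possible forecasts, and a transaction has probability $1/2$. On the last day, keep the offset if $p_{ct}-o\in\{0,1,2\}$, and otherwise set the level to $0$. A transaction then has probability $5/8$, and $\phi_{cD}$ has mean $1/8$.

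The cash points are independent. By Hoeffding's inequality, with probability at least $1-(D+1)e^{-C/128}$ no sum $\sum_c\phi_{ct}$ exceeds its mean by more than $C/16$. In that case $N_t\le11C/16$ for all days and $\sum_c\phi_{cD}\le3C/16$. Since $l\ge3C/4-1/2$ and $b_D=C/3$, the instance has margin $s=(C-8)/16\ge r$.

A feasible schedule omits at least $C-l\ge4s$ transactions per day, each of price at least $1$. Thus $F_{\max}-F_{\min}\ge4Ds$. Also $\kappa\le4(D+1)\le8D$. Equation~\eqref{eq_ratio} now gives $\epsilon\ge1-3r/s$.
\end{proof}

The loss is $O(\log C/C)$ even when the horizon is much longer than the number of cash points, as long as $D\ll e^{C/128}$.

\subsection{Comparison with MOVCO}

Call an algorithm \emph{score-driven} if it knows everything about the instance except $p$, and learns about $p$ only in the following way. It prepares states of its choice, adaptively, and measures them. For each outcome it is told which constraints hold and, if all of them hold, the cost. The fitness functions $P$ and $E$ are computed from this information. MOVCO is therefore score-driven for any ansatz that does not depend on $p$, including both ans\"atze of Ref.~\cite{MOVCO}, and for any population size and genetic operators.

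\begin{theorem}\label{thm_movco}
For any score-driven algorithm, the probability that one of its first $Q$ shots satisfies at least one daily limit is at most $2QD\,e^{-C/18}$.
\end{theorem}

\begin{proof}
Fix a schedule and a day $t$, and condition on the earlier forecasts. The event $y_{ct}=0$ requires $p_{ct}$ to take one specified value. These events are therefore independent over $c$, each with probability at most $1/8$. The limit holds only if their number $X$ is at least $C-l\ge C/4-1/2$. Markov's inequality for $(7/3)^X$ gives
\[
\Pr[N_t\le l]\le\Big(\frac73\Big)^{1/2}\Big[\frac76\Big(\frac37\Big)^{1/4}\Big]^C\le2e^{-C/18},
\]
because the bracket is below $0.944$ and $e^{-1/18}>0.945$.

Now consider a mock run in which every daily limit is reported as violated, while the final-cash constraint is reported correctly. That constraint does not involve $p$, so the shots of the mock run are independent of $p$. The real and mock runs can be coupled to agree up to and including the first shot that satisfies a daily limit. A union bound over the $Q$ mock shots and the $D$ days completes the proof.
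\end{proof}

For $D$ polynomial in $C$, Theorems~\ref{thm_bench} and~\ref{thm_movco} separate the two methods exponentially on the instances chosen to test MOVCO. The lower bound is vacuous for $C\le22$, so it does not conflict with the simulations of Ref.~\cite{MOVCO}.

The circuit of BCVO depends on $p$, but direct access to $p$ is not the source of the separation. Varying the two arguments of $y_{ct}$ with the other levels fixed reveals its table from the values of $N_t$; if $N_t$ does not change, then $y_{ct}\equiv1$. Thus $CDh^2$ evaluations of the $N_t$ suffice to build the circuit. What $P$ discards is the size of each violation.

\subsection{Limits of the guarantee}

\begin{theorem}\label{thm_hard}
Fix any $h\ge2$.
\begin{itemize}
\item[(a)] Deciding feasibility of the CMP is NP-complete, even when the input includes two schedules that satisfy all constraints on average.
\item[(b)] For every power of two $n\ge4$, there is an instance with $C=2n$ and $D=2n+1$, and two schedules that satisfy all constraints on average, with the following property. Every schedule that gives each cash point one of its two trajectories has $N_t\ge l+\sqrt{n-1}/4$ on some day.
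\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app_hard}. By (a), no polynomial-time quantum algorithm finds a feasible schedule on all feasible instances unless $\mathrm{NP}\subseteq\mathrm{BQP}$. Some margin or some violation, as in Theorem~\ref{thm_main}, is therefore needed. By (b), cutting the trajectories is essential: selecting whole trajectories from a population can lose order $\sqrt D$, whatever rule is used.

\section{Conclusions}

We have introduced a variational method that returns feasible schedules of provable quality for Cash Management and for all other chain problems with logarithmic margin. Its central tool converts constraints that hold on average into constraints that hold for one bit string. The conversion loses less than the contribution of two chains in principle, and a logarithmic amount in polynomial time. It can be attached to any VQA.

The results have several limitations. They cover chain-structured problems, whereas MOVCO can be run on arbitrary constraints. The state~\eqref{eq_ansatz} can be sampled classically, so Theorem~\ref{thm_bench} also shows that large instances of this benchmark are easy to approximate without a quantum computer. Our constants and shot counts are large. In particular, $r$ falls below the Shapley--Folkman margin $D+1$ only for horizons beyond about $45$ days when $C>D$, so the gain over classical rounding concerns long horizons.

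A constant margin in polynomial time would follow from an efficient construction of $O(1)$-splittings, which we leave open. It would also be interesting to extend the crossover to several shared constraints per day and to interacting chains.

\appendix

\section{Construction of the splittings}
\label{app_split}

\begin{proof}[Proof of Lemma~\ref{lem_split}(a)]
Choose $\gamma>0$ different from all the finitely many signed sums $\sum_i\pm d_{it}$. Append to $d$ a row with all entries equal to $\gamma$. Lay the cells on a line as unit intervals, row after row. Let $f_t$ equal the matrix entry on each cell of column $t$, and $0$ elsewhere. Take $\sigma$ from the Hobby--Rice theorem, and let $x_{it}$ be its mean over cell $(i,t)$.

Suppose that $\sigma$ has no sign change in the interior of any cell of column $t$. Then $\int\sigma f_t=0$ expresses $\gamma$ as a signed sum of the $d_{it}$, which we excluded. So each of the $T$ columns contains a sign change in the interior of a cell. As there are at most $T$ sign changes, each column contains exactly one, and none lies on a boundary between cells.

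Mark the cells that contain the sign changes and delete the extra row. Then (S2) and (S3) hold with $q=1$, and $|\sum_id_{it}x_{it}|\le\gamma$. Let $\gamma\to0$ along a sequence on which the marks and the unmarked signs are constant and $x$ converges. The limit also satisfies (S1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_split}(b)]
If $n=1$, take $x=0$ and mark every cell. Assume $n\ge2$, and recall that $T\ge2$.

We maintain a partition of each row into intervals, called \emph{pieces}, and a matrix $x$ that is constant on each piece and satisfies (S1). A piece is \emph{fractional} if its value lies in $(-1,1)$. Its \emph{vector} is its row of $d$ with the entries outside the piece replaced by zero. To \emph{cut} a piece at $t$ is to divide it between columns $t-1$ and $t$ and to mark its cell in column $t$. Both parts inherit its value.

To \emph{reduce}, we fix the values of the non-fractional pieces and move the remaining values to a vertex of the polytope defined by (S1) and the bounds $[-1,1]$. This polytope contains the current values, and its coefficients are signed sums of entries of $d$. A vertex can therefore be found in polynomial time. At a vertex, the vectors of the fractional pieces are linearly independent, since a dependence would allow a small move in two opposite directions.

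\emph{Initialization.} Set $x=0$ and $w=w_0=2^{\lceil\log_2\min\{n,T\}\rceil}$. If $T\le n$, each row is a single piece. Otherwise cut row $i$ at every $t>0$ with $t\equiv i\pmod w$. Since $w\ge n$ in that case, each column receives at most one mark. In both cases all pieces have length at most $w$.

\emph{Halving round.} Suppose that all fractional pieces have length at most $w\ge2$, and reduce. The matrix formed by the vectors of the fractional pieces has a nonzero maximal minor, and the expansion of this minor has a nonzero term. Hence each fractional piece $I$ can be assigned a column $\rho(I)$ within it, with all these columns distinct. Such an assignment is found by bipartite matching.

Cut $I$ at each of its columns $t$, other than the first, that satisfies $t\equiv\rho(I)\pmod{w/2}$. The resulting pieces have length at most $w/2$. If $I$ is cut at $t$, then $|\rho(I)-t|<w$, so
\[
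\rho(I)\in\{t-w/2,\ t,\ t+w/2\}.
\]
Since $\rho$ is injective, column $t$ receives at most three marks in this round. For $w=2$ it receives at most two, because then $I$ consists of columns $t-1$ and $t$. Replace $w$ by $w/2$ and repeat.

\emph{Termination.} When $w=1$, reduce once more. The fractional pieces are now single cells with independent vectors, so each column contains at most one of them. Mark these cells.

Every unmarked cell now has value $\pm1$. An unmarked cell with $t\ge1$ lies in the same piece as its left neighbour, so (S2) holds. All steps preserve (S1). The number of marks in a column is at most
\[
1+3(\log_2w_0-1)+2+1=3\log_2w_0+1 .\qedhere
\]
\end{proof}

\section{State preparation and training}
\label{app_train}

The state~\eqref{eq_ansatz} is a product over chains of matrix product states, which can be generated sequentially~\cite{Schoen}. Define $\omega_{ct}(u,v)=e^{-\beta[\psi_{ct}(u,v)+\lambda_t\phi_{ct}(u,v)]}$ and $Z_{cD}(u)=\omega_{cD}(u,0)$. For $t=D-1,\dots,0$ let
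\[
Z_{ct}(u)=\sum_v\omega_{ct}(u,v)Z_{c,t+1}(v),\qquad
\pi_{ct}(v|u)=\frac{\omega_{ct}(u,v)Z_{c,t+1}(v)}{Z_{ct}(u)} .
\]
The product of the $\pi_{ct}$ along a trajectory telescopes to $\prod_{t=0}^D\omega_{ct}/Z_{c0}(0)$. It thus suffices to prepare the register of day $t$ in the state $\sum_v\sqrt{\pi_{ct}(v|u)}\ket v$, controlled on the value $u$ of the previous register, with $u=0$ on the first day. Uniformly controlled $R_y$ rotations do this with $O(h^2)$ gates~\cite{Mottonen}, and the chains are prepared in parallel.

The exponents above are polynomially bounded, so polynomially many bits of precision suffice. An error of $\delta/K$ in total variation per shot adds at most $\delta$ to the failure probability.

\begin{proof}[Proof of Lemma~\ref{lem_train}]
Write $f_t=g_t+m$ and $f^j=f(M^j)$. For every $\lambda\ge0$, averaging over a distribution that attains $F^*(m)$ shows that
\[
\min_M\,[F(M)+\lambda\cdot f(M)]\le F^*(m).
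\]
A schedule that exceeds this minimum by more than $\kappa/2$ is measured with probability at most $e^{-\beta\kappa/2}$. There are $h^{CD}$ schedules and $K$ shots. By~\eqref{eq_param}, with probability at least $1-\delta$,
\begin{equation}\label{eq_shot}
F(M^j)+\lambda^j\cdot f^j\le F^*(m)+\kappa/2\qquad\text{for all }j .
\end{equation}

Let $\mu\in[0,\Lambda]^T$ with $\|\mu\|\le\Lambda$. We have $|f_t|\le2C$, and clipping does not increase the distance to $\mu$. Hence
\[
\|\lambda^{j+1}-\mu\|^2\le\|\lambda^j-\mu\|^2+2\eta(\lambda^j-\mu)\cdot f^j+4\eta^2TC^2 .
\]
Summing over $j$ and using $\lambda^1=0$ gives
\[
\frac1K\sum_j(\mu-\lambda^j)\cdot f^j\le\frac{\Lambda^2}{2\eta K}+2\eta TC^2=2\Lambda C\sqrt{T/K}\le\frac\kappa2 .
\]
Adding the mean of~\eqref{eq_shot}, we obtain $\bar F+\mu\cdot\bar f\le F^*(m)+\kappa$. The choice $\mu=0$ gives the bound on the cost. If $\mu$ is $\Lambda$ times the $t$-th unit vector, then $\bar F\ge0$ and $F^*(m)\le C\kappa$ give $\Lambda\bar f_t\le(C+1)\kappa=\Lambda$. Thus $\bar g_t\le1-m$.
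\end{proof}

\section{Hard Cash Management instances}
\label{app_hard}

\begin{proof}[Proof of Lemma~\ref{lem_gadget}]
Given a halving colouring, make one colour early and the other late. All limits then hold.

Conversely, take a feasible schedule. Let $t<t'$ be two consecutive days on which the forecast of a main cash point rises. This cash point needs a transaction in $[t,t']$, since otherwise its level would rise by $2(h-1)>h-1$. In particular, each $c\in U_j$ needs a transaction on one of the two days of $U_j$. These days have total capacity $|U_j|$. So each $c\in U_j$ has exactly one transaction on them, half of these transactions fall on each day, and no other main cash point has any.

Call $c$ early in $U_j$ if its transaction falls on day $2j-1$. Suppose so, and let $U_{j'}$ be the next set that contains $c$. A transaction is needed in $[2j,2j'-1]$, and we have excluded every day of this interval except the last. Hence $c$ is also early in $U_{j'}$.

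A cash point can therefore change from late to early, but never back. Exactly $n/2$ cash points are early in $U_1$, and exactly $n/2$ in $U_J$, so none changes. The division into early and late cash points is then a colouring that halves every set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hard}]
(a) Membership in NP is clear. We reduce from positive one-in-three satisfiability, which is NP-complete~\cite[problem LO4]{GJ}. It asks, given triples of variables, for an assignment that makes exactly one variable of each triple true.

Add one new variable, the same for all triples, to obtain sets of size four. A colouring halves all these sets exactly when each triple has one variable with the colour of the new variable. Such a colouring exists if and only if the formula is satisfiable.

Take two disjoint copies of this set system, and add the whole ground set as the first and last set. A halving colouring of the original system gives one of the new system, by using opposite colours on the two copies. The converse follows by restriction. Lemma~\ref{lem_gadget} completes the reduction, and the all-early and all-late schedules are the required pair.

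(b) Let $H$ be the Sylvester--Hadamard matrix of order $n$. Apply the construction of section~\ref{sec_example} to the $n$ sets $U_j=\{c:H_{jc}=1\}$, whose sizes are $n$ or $n/2$. Let $z_c=\pm1$ record whether main cash point $c$ is early or late, and put $S=\sum_cz_c$.

The imbalance of $U_j$ is $\Delta_j=\sum_{c\in U_j}z_c=\frac12[(Hz)_j+S]$. We have $\|Hz\|^2=n^2$ and $\sum_j(Hz)_j=nz_1$, so
\[
4\sum_j\Delta_j^2=n^2+2nSz_1+nS^2=n(n-1)+n(S+z_1)^2\ge n(n-1).
\]
Some $j$ therefore has $|\Delta_j|\ge\sqrt{n-1}/2$, and one of its two days has $N_t=l+|\Delta_j|/2$.
\end{proof}

\end{document}
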